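\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rt}{Re}
\DeclareMathOperator{\It}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\bE}{{\bm E}}
\newcommand{\bH}{{\bm H}}
\newcommand{\bL}{{\bm L}}
\newcommand{\bF}{{\bm F}}
\newcommand{\bV}{{\bm V}}
\newcommand{\bW}{{\bm W}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
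\newcommand{\bw}{{\bm w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{\bf A short proof that electromagnetic far-field measurements
determine a bounded elastic body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a bounded elastic body in $\R^3$ illuminated by time-harmonic electromagnetic
waves, the two fields being coupled on the surface through Voigt's model. Zhu, Yang and Zhang
proved that the far-field patterns of all incident plane waves at one frequency determine the
body. We give a short proof of their theorem, including the estimate it requires for the direct
problem. If two different bodies had the same data, then the tangential trace of an incident
electric field on some piece of boundary would be controlled in $L^2$ by the energy of that field
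inside the bodies. An electric dipole approaching the boundary violates this bound.
The argument also covers Lipschitz boundaries and Jones frequencies.
\end{abstract}

\section{Introduction}\label{sec1}

In Voigt's model, an electromagnetic wave acts on an elastic body only through the surface of
the body. The Maxwell equations outside and the Navier equation inside are then linked by two
transmission conditions. This scattering problem was formulated by Cakoni and Hsiao \cite{CH02},
and variational existence proofs were given by Gatica, Hsiao and Meddahi \cite{GHM10} and by
Bernardo, M\'arquez and Meddahi \cite{BMM10}. The associated transmission eigenvalues have
recently been studied in \cite{DDGL26}.

The inverse problem is to find the body from far-field patterns. For obstacles, the standard route
to uniqueness goes back to Isakov \cite{I90} and to Kirsch and Kress \cite{KK93}: one passes from
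plane waves to point sources and lets the source approach a boundary point of one obstacle that
lies outside the other. Yang, Zhang and Zhang \cite{YZZ18} combined this idea with an interior
transmission problem posed in a small subdomain. Arguments that need no such problem were given
in \cite{BCH12} for generalized impedance conditions and in \cite{LHXZ24} for acoustic and
elastic media.

For the electromagnetic--elastic problem, uniqueness was proved by Zhu, Yang and Zhang
\cite[Theorem 4.2]{ZYZ19} for bodies with $C^2$ boundary, at frequencies without Jones modes.
They solve the direct problem with a Calder\'on map and a Helmholtz-type decomposition, and they
pass to dipoles by a mixed reciprocity relation. They then introduce an image dipole inside the
body and verify that the leading singularities cancel on the boundary. Finally, following
\cite{YZZ18}, they solve an auxiliary Maxwell--Navier system in a subdomain to reach a
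contradiction. We know of no other proof.

In this paper we prove the same theorem by comparing two integrals. On the boundary, the
tangential electric field is a multiple of the tangential displacement, and the displacement lies
in $\bH^1$. So if two different bodies give the same data, the $L^2$ norm of the tangential trace
of the \emph{incident} electric field on a boundary patch is bounded by its $H(\curl)$ norm in
the two bodies. For a dipole at distance $h$ from the patch, the squares of these norms are of
order $h^{-4}$ and $h^{-3}$, which is impossible as $h\to0$. No reciprocity relation, image
dipole or auxiliary system is needed. For the direct problem, we eliminate the exterior field and
obtain a single equation for the displacement, which is coercive up to a compact term.

The use of singular sources and their approximation by plane waves is due to \cite{I90,KK93}.
Reading off the trace of the source from the boundary condition, with the field of the second
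obstacle as a harmless remainder, is also classical; see, e.g., \cite{KK93,BCH12}. Non-local
reductions of the present model already appear in \cite{CH02}, and our treatment of Jones modes
follows the fluid--solid case \cite{LM95}. What we add is the trace inequality (\ref{key}), which
replaces the singularity analysis of \cite{ZYZ19}, and a short derivation of the estimate behind
it. No result of \cite{ZYZ19} is used.

Section \ref{sec2} lists the standard facts that we need and describes the model.
Section \ref{sec3} treats the direct problem, and Section \ref{sec4} contains the uniqueness
theorem.

\section{The model problem}\label{sec2}

We first fix the notation and then state the scattering problem in weak form.

\subsection{Preliminaries}\label{sec2.1}

Let $\ka>0$. Let $D\subset\R^3$ be a bounded Lipschitz domain with outward unit normal $\nu$,
whose exterior $D^c:=\R^3\setminus\ov D$ is also a domain, that is, connected. Let $B_R$ be an
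open ball centred at the origin and containing $\ov D$, and put $\Omega:=B_R\setminus\ov D$.
The dot product is bilinear, $\hat x:=x/|x|$, and $\bL^2$, $\bH^1$ denote spaces of vector fields.
The positive constants $c$ and $C$ may change from line to line.

On a bounded Lipschitz domain $O$ with outward normal $n$ we have Green's formula
\begin{equation}\label{green}
\langle n\times\bF,\bV\rangle_{\pa O}=\int_O(\curl\bF\cdot\bV-\bF\cdot\curl\bV)\dd x,
\qquad \bF,\bV\in H(\curl,O).
\end{equation}
The pairing depends only on the tangential traces of $\bF$ and $\bV$. For $\bV\in\bH^1(O)$ it is
the duality between $\bH^{-1/2}(\pa O)$ and $\bH^{1/2}(\pa O)$. We omit the subscript for $\pa D$.

A \emph{radiating Maxwell field} is a solution of $\curl\curl\bW=\ka^2\bW$, on an open set
containing the exterior of a ball, that satisfies the Silver--M\"uller condition
$|x|(\curl\bW+\ii\ka\bW\times\hat x)\to0$ uniformly as $|x|\to\infty$. It is divergence free,
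and its components solve the Helmholtz equation $\Delta w+\ka^2w=0$. Besides Korn's inequality
and the usual trace, extension and imbedding theorems, we use three textbook facts, none of which
involves the elastic coupling.

\begin{itemize}
\item[(F1)] \emph{The exterior Maxwell problem} (\cite[Chapter 5]{KH15}, \cite[Chapter 10]{M03}).
For each $\bw\in H(\curl,D)$ there is exactly one radiating Maxwell field $\cS\bw$ in $D^c$,
of class $H(\curl)$ on bounded subsets of $D^c$, with $\nu\times\cS\bw=\nu\times\bw$ on $\pa D$.
The operator $\cS:H(\curl,D)\to H(\curl,\Omega)$ is bounded for every $R$. Hence, by interior
estimates for the Helmholtz equation,
\begin{equation}\label{interior}
\|\cS\bw\|_{C^1(Q)}\le C_Q\|\bw\|_{H(\curl,D)}\qquad\text{for every compact }Q\subset D^c.
\end{equation}

\item[(F2)] \emph{Rellich's lemma} (\cite[Chapters 2 and 6]{CK13}). On a connected open set
containing the exterior of a ball, a radiating Maxwell field or a radiating solution of the
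Helmholtz equation is zero if its far-field pattern is zero. A radiating Maxwell field $\bW$ in
$D^c$ is also zero if $\It\int_{\pa B_R}(\hat x\times\curl\bW)\cdot\ov\bW\dd s=0$.

\item[(F3)] \emph{Weber's theorem} (\cite{W80}). On a bounded Lipschitz domain $O$, the space of
fields in $H(\curl,O)\cap H(\dive,O)$ with zero tangential trace is compactly imbedded in
$\bL^2(O)$.
\end{itemize}

\subsection{The mathematical formulation}\label{sec2.2}

The body $D$ has a real density $\rho\in L^\infty(D)$ and a real stiffness tensor
$\mathcal C=(C_{ijkl})$ with entries in $L^\infty(D)$. We assume that
$C_{ijkl}=C_{klij}=C_{jikl}$ and that $\sum C_{ijkl}\xi_{ij}\xi_{kl}\ge c_0\sum\xi_{ij}^2$
for some $c_0>0$ and all real symmetric matrices $\xi$. The frequency $\omega>0$ and the exterior
wave number $\ka$ are fixed.

Let $\cV$ be the space of finite linear combinations of the functions $e^{\ii\ka x\cdot d}$,
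$d\in\Sp^2$. Each $f\in\cV$ and $p\in\R^3$ define an incident field
\begin{equation}\label{inc}
\bE^i=-\frac1{\ii\ka}\curl\curl(pf)=\frac{\ii}{\ka}M_f\,p,\qquad
\bH^i=\curl(pf)=\nabla f\times p,
\end{equation}
where
\[
M_f:=\nabla^2f+\ka^2fI,
\]
$\nabla^2f$ is the Hessian and $I$ is the identity matrix. The choice $f=e^{\ii\ka x\cdot d}$
gives the plane wave with direction $d$ and polarization $p$. The displacement $\bu\in\bH^1(D)$
and the total field $(\bE,\bH)=(\bE^i,\bH^i)+(\bE^s,\bH^s)$ satisfy
\begin{align}
\nabla\cdot(\mathcal C:\nabla\bu)+\rho\omega^2\bu&=0&&\text{in }D,\label{navier}\\
\curl\bE-\ii\ka\bH=0,\qquad\curl\bH+\ii\ka\bE&=0&&\text{in }D^c,\label{maxwell}\\
T\bu&=b_1\,\nu\times\bH&&\text{on }\pa D,\label{traction}\\
\nu\times\bu&=b_2\,\nu\times\bE&&\text{on }\pa D.\label{tangential}
\end{align}
Here $T\bu=(\mathcal C:\nabla\bu)\nu$ is the traction, and $\bE^s$ is required to be radiating
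and of class $H(\curl)$ on bounded subsets of $D^c$. The constants $b_1,b_2\in\C$ satisfy
\begin{equation}\label{sign}
\Rt(b_1\ov b_2)=0,\qquad\It(b_1\ov b_2)<0.
\end{equation}
These are the conditions of \cite[Theorem 3.9]{ZYZ19}, under which \cite[Theorem 4.2]{ZYZ19} is
proved. We do not impose the further assumptions made there, namely that $\pa D\in C^2$ and that
$\omega$ is not a Jones frequency.

Put $\cE(\bu,\bv):=\sum C_{ijkl}\,\pa_lu_k\,\pa_jv_i$. As usual, (\ref{navier}) and
(\ref{traction}) together mean that
\begin{equation}\label{weak}
a(\bu,\bv):=\int_D\big(\cE(\bu,\ov\bv)-\rho\omega^2\bu\cdot\ov\bv\big)\dd x
=b_1\langle\nu\times\bH,\ov\bv\rangle\qquad\text{for all }\bv\in\bH^1(D).
\end{equation}
For an incident plane wave, the far-field patterns of $\bE^s$ and $\bH^s$ are denoted by
$\bE^s_\infty(\hat x,d,p)$ and $\bH^s_\infty(\hat x,d,p)$. Each determines the other, because
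$\bH^s_\infty=\hat x\times\bE^s_\infty$ and $\bE^s_\infty=\bH^s_\infty\times\hat x$.

\section{The well-posedness of the direct problem}\label{sec3}

In this section we reduce the scattering problem to an equation for $\bu$ and solve it.
By (F1), the conditions (\ref{maxwell}) and (\ref{tangential}) and the radiation condition are
equivalent to
\begin{equation}\label{Es}
\bE^s=\cS(b_2^{-1}\bu-\bE^i),\qquad \bH^s=\frac1{\ii\ka}\curl\bE^s.
\end{equation}
Substituting this into (\ref{weak}), we see that the problem is equivalent to finding
$\bu\in\bH^1(D)$ with
\begin{equation}\label{var}
\cA(\bu,\bv)=\cF(\bv)\qquad\text{for all }\bv\in\bH^1(D),
\end{equation}
where
\[
\cA(\bu,\bv):=a(\bu,\bv)+\gamma\langle\nu\times\curl\cS\bu,\ov\bv\rangle,\qquad
\cF(\bv):=\gamma b_2\langle\nu\times\curl(\cS\bE^i-\bE^i),\ov\bv\rangle,
\]
and $\gamma:=\ii b_1/(\ka b_2)$. Condition (\ref{sign}) says precisely that $\gamma>0$.
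Both $\bE^i$ and $\cS\bE^i$ solve $\curl\curl\bW=\ka^2\bW$, so the trace theorem and (F1) give
\begin{equation}\label{Fbound}
|\cF(\bv)|\le C\|\bE^i\|_{H(\curl,D)}\|\bv\|_{\bH^1(D)}.
\end{equation}
Since $\bv$ and $\cS\bv$ have the same tangential trace, formula (\ref{green}) on $\Omega$, with
$\bF=\curl\cS\bu$ and $\bV=\ov{\cS\bv}$, yields
\begin{equation}\label{form}
\begin{split}
\cA(\bu,\bv)=a(\bu,\bv)
&+\gamma\int_\Omega\big(\curl\cS\bu\cdot\curl\ov{\cS\bv}-\ka^2\cS\bu\cdot\ov{\cS\bv}\big)\dd x\\
&+\gamma\int_{\pa B_R}(\hat x\times\curl\cS\bu)\cdot\ov{\cS\bv}\dd s.
\end{split}
\end{equation}

\subsection{Uniqueness of the scattered field}

\begin{lemma}\label{lem-null}
If $\bv\in\bH^1(D)$ and $\cA(\bv,\bv)=0$, then $\cS\bv=0$, and hence $\nu\times\bv=0$ on $\pa D$.
\end{lemma}

\begin{proof}
For $\bu=\bv$ the first two terms on the right of (\ref{form}) are real. The integral over
$\pa B_R$ is therefore real, and (F2) applies.
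\end{proof}

The lemma applies to the difference of two solutions of (\ref{var}). By (\ref{Es}), the scattered
field is thus unique, and so it depends linearly on $\bE^i$. The displacement is unique up to a
\emph{Jones mode}, that is, a solution of (\ref{navier}) with $T\bu=0$ and $\nu\times\bu=0$.

\subsection{Existence and the energy estimate}

\begin{lemma}\label{lem-compact}
The operator $\cS:\bH^1(D)\to\bL^2(\Omega)$ is compact.
\end{lemma}

\begin{proof}
Take a bounded extension operator $P:\bH^1(D)\to\bH^1_0(B_{2R})$ and a function
$\chi\in C_0^\infty(B_{2R})$ equal to $1$ on $B_R$. On $O:=B_{2R}\setminus\ov D$, the field
$\chi\cS\bv-P\bv$ has zero tangential trace. By (F1) and $\dive\cS\bv=0$, its norm in
$H(\curl,O)\cap H(\dive,O)$ is at most $C\|\bv\|_{\bH^1(D)}$. So $\chi\cS-P$ is compact into
$\bL^2(O)$ by (F3). The operator $P$ is also compact into $\bL^2(O)$.
\end{proof}

\begin{theorem}\label{thm-direct}
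For every incident field $(\ref{inc})$, the problem $(\ref{navier})$--$(\ref{tangential})$ has a
solution such that, for every compact $Q\subset D^c$,
\begin{equation}\label{estimate}
\|\bu\|_{\bH^1(D)}+\max_Q|\bE^s|\le C_Q\|\bE^i\|_{H(\curl,D)},
\end{equation}
with $C_Q$ independent of $\bE^i$.
\end{theorem}

\begin{proof}
By Korn's inequality and $\gamma>0$, the form
\[
\int_D\big(\cE(\bu,\ov\bv)+\bu\cdot\ov\bv\big)\dd x
+\gamma\int_\Omega\curl\cS\bu\cdot\curl\ov{\cS\bv}\dd x
\]
is coercive on $\bH^1(D)$. By (\ref{form}), it differs from $\cA$ by terms in which $\bv$ enters
only through
\[
\bv\in\bL^2(D),\qquad \cS\bv\in\bL^2(\Omega),\qquad \cS\bv|_{\pa B_R}\in\bL^2(\pa B_R).
\]
These three maps are compact on $\bH^1(D)$, by the Sobolev imbedding, Lemma \ref{lem-compact} and
(\ref{interior}), respectively. Hence the operator $A$ on $\bH^1(D)$ defined by $\cA$ is Fredholm.

If $A^*\bv=0$, then $\cA(\bv,\bv)=0$, so $\nu\times\bv=0$ by Lemma \ref{lem-null}, and therefore
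$\cF(\bv)=0$. By the Fredholm alternative, (\ref{var}) is solvable. Since $A$ has closed range,
the solution orthogonal to $\ker A$ satisfies $\|\bu\|_{\bH^1(D)}\le C\|\cF\|$.
Now (\ref{estimate}) follows from (\ref{Fbound}), (\ref{Es}) and (\ref{interior}).
\end{proof}

\section{Uniqueness of the inverse problem}\label{sec4}

We now show that the far-field data determine $D$. Let
$\Phi(x,z):=e^{\ii\ka|x-z|}/(4\pi|x-z|)$.

\subsection{Approximation of a point source by plane waves}

The following lemma is classical (cf.\ \cite{KK93}); we include its proof.

\begin{lemma}\label{lem-runge}
Let $K\subset\R^3$ be compact and let $z$ lie in the unbounded component $G$ of $\R^3\setminus K$.
Then there are $f_n\in\cV$ such that $\pa^\alpha f_n\to\pa^\alpha\Phi(\cdot,z)$ uniformly on $K$
for all $|\alpha|\le2$.
\end{lemma}

\begin{proof}
Let $\ell(f)=\sum_{|\alpha|\le2}\int_K\pa^\alpha f\dd\mu_\alpha$, where the $\mu_\alpha$ are
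complex measures on $K$, and suppose that $\ell$ vanishes on $\cV$. The function
$w(y):=\ell(\Phi(\cdot,y))$ is a radiating solution of the Helmholtz equation in $G$. Its
far-field pattern is $(4\pi)^{-1}\ell(x\mapsto e^{-\ii\ka x\cdot\hat y})=0$. By (F2),
$\ell(\Phi(\cdot,z))=w(z)=0$. The Hahn--Banach theorem gives the claim.
\end{proof}

\subsection{Uniqueness in recovering the body}

Let $D$ and $\wi D$ be two bodies as in Section \ref{sec2}, illuminated at the same frequency and
wave number. Their densities, stiffness tensors and coupling constants may differ. A tilde marks
the quantities that belong to $\wi D$.

\begin{theorem}\label{thm-main}
Suppose that $\bH^s_\infty(\hat x,d,p)=\wi\bH{}^s_\infty(\hat x,d,p)$ for all $\hat x,d\in\Sp^2$
and $p\in\R^3$, or that the same holds for the electric far-field patterns. Then $D=\wi D$.
\end{theorem}

\begin{proof}
Let $K$ be the closure of $D\cup\wi D$ and let $G$ be the unbounded component of
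$\R^3\setminus K$. By (F2) and linearity,
\begin{equation}\label{equal}
\bE^s=\wi\bE{}^s\quad\text{in }G
\end{equation}
for every incident field (\ref{inc}). Assume that $D\ne\wi D$.

\medskip
\emph{Step 1: a boundary patch.}
A Lipschitz domain is the interior of its closure, so $D^c\ne\wi D^c$. Both sets contain $G$, and
by symmetry we may suppose that $G\ne\wi D^c$. Being connected, $\wi D^c$ then contains a point
$z_*\in\pa G$, and necessarily $z_*\in\pa D$. Choose an open coordinate cylinder $N$ about $z_*$,
in which $\pa D$ is a Lipschitz graph, with $\ov N\subset\wi D^c$. The set $N\setminus\ov D$ is
connected, misses $K$ and meets $G$, so it lies in $G$. Put $\Gamma:=N\cap\pa D$.

\medskip
\emph{Step 2: a trace inequality.}
By (\ref{equal}), the total field $\bE$ coincides in $N\setminus\ov D$ with
$\bE^i+\wi\bE{}^s$, which is smooth in $N$. Thus (\ref{tangential}) gives
\[
\nu\times\bE^i=b_2^{-1}\,\nu\times\bu-\nu\times\wi\bE{}^s\qquad\text{on }\Gamma.
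\]
We estimate the first term on the right by the trace theorem and (\ref{estimate}) for $D$, and the
second by (\ref{estimate}) for $\wi D$ with $Q=\ov N$. This yields
\begin{equation}\label{key}
\|\nu\times\bE^i\|_{\bL^2(\Gamma)}
\le C\big(\|\bE^i\|_{H(\curl,D)}+\|\bE^i\|_{H(\curl,\wi D)}\big).
\end{equation}
Insert (\ref{inc}) and $\curl\bE^i=\ii\ka\nabla f\times p$, square, and sum over the three
coordinate vectors $p$. We obtain
\begin{equation}\label{key2}
\int_\Gamma|\nu\times M_f|^2\dd s\le C\int_K\big(|M_f|^2+|\nabla f|^2\big)\dd x
\qquad\text{for all }f\in\cV,
\end{equation}
where the cross product acts on each column and matrices carry the Frobenius norm.
By Lemma \ref{lem-runge}, (\ref{key2}) also holds for $f=\Phi(\cdot,z)$ with any $z\in G$, and
with the same constant $C$.

\medskip
\emph{Step 3: a dipole violates the inequality.}
Let $f=\Phi(\cdot,z)$ with $z\in N\setminus\ov D$, and write $r=|x-z|$ and $\theta=(x-z)/r$. Then
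\[
\nabla f=-\frac{e^{\ii\ka r}}{4\pi r^2}(1-\ii\ka r)\,\theta,\qquad
M_f=\frac{e^{\ii\ka r}}{4\pi r^3}
\Big[(1-\ii\ka r)(3\theta\theta^{\top}-I)+\ka^2r^2(I-\theta\theta^{\top})\Big].
\]
Put $h:=\dist(z,K)>0$. Since $r$ is bounded for $x\in K$ and $z\in N$,
\begin{equation}\label{upper}
\int_K\big(|M_f|^2+|\nabla f|^2\big)\dd x\le C\int_{r\ge h}r^{-6}\dd x\le Ch^{-3}.
\end{equation}
On the other hand, for any unit vectors $\nu$ and $\theta$,
\[
|\nu\times(3\theta\theta^{\top}-I)|^2=2+3|\nu\times\theta|^2\ge2,
\]
so $|\nu\times M_f|\ge cr^{-3}$ on $\Gamma$ wherever $r$ is sufficiently small. Let $x_0$ be a
point of $K$ nearest to $z$. For $z$ close to $z_*$, the ball of radius $h$ about $x_0$ lies in
$N$, and $x_0\in\Gamma$. Because $\Gamma$ is a Lipschitz graph, its part in this ball has area at
least $ch^2$, and $r\le2h$ there. Hence
\begin{equation}\label{lower}
\int_\Gamma|\nu\times M_f|^2\dd s\ge ch^{-4}.
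\end{equation}
From (\ref{key2})--(\ref{lower}) we get $ch^{-4}\le Ch^{-3}$, with constants independent of $z$.
As $z\to z_*$ we have $h\to0$, a contradiction. Therefore $D=\wi D$.
\end{proof}

\begin{remark}
The traction condition (\ref{traction}) and the assumption (\ref{sign}) enter the proof only
through Section \ref{sec3}. So Theorem \ref{thm-main} holds for any other nonzero constants
$b_1,b_2$ for which both direct problems have unique scattered fields and solutions obeying
(\ref{estimate}).
\end{remark}

\end{document}
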